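\documentclass{elsarticle}
\usepackage{amssymb, amsmath, amsthm}

\makeatletter
\def\ps@pprintTitle{%
\let\@oddhead\@empty
\let\@evenhead\@empty
\def\@oddfoot{\centerline{\thepage}}%
\let\@evenfoot\@oddfoot}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\begin{frontmatter}
\title{Characterizing Round Spheres Using One Point of Each Geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Adelstein and Schmidt proved that a Zoll sphere covered by half-geodesics is round. This note shows that it is enough for each geodesic to meet a half-geodesic, or merely to minimize along one segment of half its length. More generally, a closed Riemannian $n$-manifold is a round sphere if each geodesic contains a point whose cut locus is a single point. For real-analytic metrics, any set of such points of dimension greater than $n-2$ suffices. A single half-geodesic suffices in a Zoll sphere when it lies in enough totally geodesic surfaces.
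\end{abstract}
\end{frontmatter}

\section{Introduction}

On a round sphere, the geodesics leaving a point minimize distance until they all meet at the antipode. A point $p$ of a closed Riemannian manifold with the same behavior, meaning that its cut locus is a single point $p^*$, is a \emph{wiedersehen point}. By work of Green, Berger, Kazdan, Weinstein, and Yang, a manifold consisting entirely of wiedersehen points is a round sphere \cite{Gr,besse,We,Ya}. The first theorem asks for only one such point on each geodesic. Throughout, manifolds are connected and have dimension $n\geq 2$.

\begin{thm}\label{one}
A closed Riemannian manifold is a round sphere if and only if each of its geodesics passes through a wiedersehen point.
\end{thm}

A \emph{Besse sphere} is a Riemannian sphere whose geodesics are all closed. It is a \emph{Zoll sphere} if, in addition, its prime geodesics have equal length. A \emph{half-geodesic} is a closed geodesic that minimizes along every segment of half its prime length.

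Adelstein and Schmidt proved that a Zoll sphere is round if each of its points lies in a half-geodesic \cite[Theorem 1.2]{AS}. They reached the same conclusion when a totally geodesic hypersurface is covered by half-geodesics tangent to it \cite[Theorem 1.4]{AS}, so one half-geodesic suffices when $n=2$. Their work was extended to projective spaces by Adelstein and Vargas Pallete \cite{AV}. Ambrozio, Miranda, and Montezuma proved that a Zoll $2$-sphere is round if one of its geodesics has min-max width equal to half its length \cite[Theorem D]{AMM}. The next result requires no half-geodesics, no hypersurface, and no assumption on lengths.

\begin{thm}\label{two}
A Besse $n$-sphere is round if each of its geodesics minimizes along at least one segment of half its prime length.
\end{thm}

Both theorems of Adelstein and Schmidt are contained in the following Corollary.

\begin{cor}\label{c1}
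A Zoll $n$-sphere $M$ is round if either
\begin{enumerate}
\item each geodesic of $M$ meets a half-geodesic, or
\item $M$ has a closed totally geodesic hypersurface each point of which lies in a half-geodesic, tangent to the hypersurface or not.
\end{enumerate}
\end{cor}

Every Besse sphere is Zoll, by \cite{GG} for $n=2$, by \cite{RW} for $n\geq 4$, and by the recent preprint \cite{Di} for $n=3$. The word Zoll may therefore be replaced by Besse in the statements of this note. The proofs do not use these results.

In Theorem \ref{one}, the wiedersehen points must be seen by all geodesics. For analytic metrics, an arbitrarily small piece of a hypersurface is enough.

\begin{thm}\label{three}
A closed real-analytic Riemannian $n$-manifold is a round sphere if its set of wiedersehen points has Hausdorff dimension greater than $n-2$.
\end{thm}

\begin{cor}\label{c2}
In a non-round real-analytic Zoll $n$-sphere, the union of the half-geodesics has Hausdorff dimension at most $n-2$. If $n=3$, there are only finitely many half-geodesics.
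\end{cor}

The best possible statement would be that a Zoll sphere with one half-geodesic is round in every dimension. This note neither proves nor disproves that statement for $n\geq 3$. It is established here under one further hypothesis, which is vacuous when $n=2$.

\begin{thm}\label{four}
A Zoll $n$-sphere $M$ is round if
\begin{enumerate}
\item $M$ has a half-geodesic $\gamma$, and
\item each $2$-plane in $T_{\gamma(0)}M$ containing $\dot\gamma(0)$ is tangent to a closed totally geodesic surface.
\end{enumerate}
\end{thm}

The volume comparison behind Theorem \ref{one} is adapted from Li's recent proof of Berger's volume conjectures \cite{Li}. Li's comparison applies to a ball whose chords have length at most twice its radius, and no such bound is available here. The new observations are that Li's weight can also be estimated along segments ending at wiedersehen points, wherever these lie, and that the hypothesis of Theorem \ref{one} forces all geodesics to close.

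\section{Contextualizing Examples}

The examples below show which hypotheses cannot be relaxed and which situations the theorems cover. The unit sphere is denoted $\Sph^n$.

\begin{ex}\label{band}\normalfont
In Theorems \ref{one} and \ref{two}, ``each geodesic'' cannot be weakened to any fixed proportion of the geodesics less than one. Let $h:[-1,1]\to(-1,1)$ be a nonzero smooth odd function with $h(1)=0$. The metric
$$(1+h(\cos r))^2dr^2+\sin^2r\, g_{\Sph^{n-1}},\qquad 0\leq r\leq\pi,$$
is a non-round Zoll metric with prime length $2\pi$ \cite[Chapter 4]{besse}. Suppose $h$ is supported in $(-\epsilon,\epsilon)$, and let $x$ be a point outside the band $|\cos r|<\epsilon$. A great semicircle from $x$ to $-x$ crosses the band once. As $h$ is odd, Clairaut's integrals show that the crossing takes the same time and sweeps the same angle in the new metric. Each geodesic from $x$ therefore first reaches $-x$ at time $\pi$, and $x$ is a wiedersehen point. Only geodesics confined to the band can miss the wiedersehen points, and their proportion tends to zero with $\epsilon$.

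These metrics also show that Theorem \ref{three} fails for smooth metrics. For $h(u)=u(1-u^2)/2$ the metric is analytic and its poles are wiedersehen points, so the bound in Theorem \ref{three} is sharp when $n=2$.
\end{ex}

\begin{ex}\label{barrier}\normalfont
A closed set meeting every geodesic need not separate. In $\Sph^n$, remove from $\{x_1=0\}\cup\{x_2=0\}$ the open balls of radius $\delta$ about $\pm e_1$ and $\pm e_2$, and add the closed balls of radius $1/10$ about $\pm(e_1+e_2)/\sqrt2$. For small $\delta$, the resulting set has connected complement. It meets every great circle, since a circle passing through the holes in both hyperspheres hits the added balls. Thus the hypothesis of Theorem \ref{one} does not supply two regions to which Bangert's characterization of hemispheres \cite{Ba} could be applied, as it is in \cite{AS}.
\end{ex}

\begin{ex}\label{axial}\normalfont
Hypothesis 2 of Theorem \ref{four} holds for every metric on $\Sph^n$ invariant under the group $O(n-1)$ that fixes a great circle $\gamma$ pointwise. Indeed, each great $2$-sphere containing $\gamma$ is the fixed point set of a subgroup. A Zoll metric with this symmetry is therefore round whenever $\gamma$ is a half-geodesic.
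\end{ex}

\begin{ex}\label{suspension}\normalfont
One half-geodesic is not enough if two conical points are allowed. Let $n\geq3$, and let $N$ be an $(n-1)$-sphere from Example \ref{band} with poles $e$ and $e^*$. The suspension $ds^2+\sin^2s\,g_N$ is a non-round metric on the $n$-sphere, smooth away from its two vertices. A geodesic missing the vertices lies in the suspension of a closed geodesic of $N$, which is a unit $2$-sphere, and so closes after length $2\pi$. As $d_N(e,e^*)=\pi$, the suspension of $\{e,e^*\}$ is a circle of length $2\pi$ realizing the distance between any two of its points. Any extension of Theorem \ref{four} must therefore use smoothness along $\gamma$.
\end{ex}

\section{Proofs}

Geodesics have unit speed. Let $SM$ be the unit tangent bundle of the closed manifold $M$, let $\phi_t$ be the geodesic flow, and let $c_v$ be the geodesic with initial velocity $v$. The set of wiedersehen points is denoted $W$. Two known results are used repeatedly.

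\begin{enumerate}
\item[(A)] In a Zoll sphere with prime length $2\pi$, if $d(p,q)=\pi$, then $c_v(\pi)=q$ for all $v\in S_pM$ \cite[Proposition 3.1]{AS}.
\item[(B)] If $M$ is homeomorphic to $\Sph^n$ and all of its geodesics are closed with prime length $2\pi$, then $\vol(M)=\vol(\Sph^n)$ \cite{We,Ya}; see also \cite[p.~282]{Wi}.
\end{enumerate}

\begin{lemma}\label{basic}
Assume $M$ has diameter $\pi$.
\begin{enumerate}
\item A point $p$ lies in $W$ if and only if $\exp_p(\pi S_pM)$ is a single point at distance $\pi$ from $p$. That point is $p^*$.
\item If $p\in W$, then $\phi_\pi$ restricts to a diffeomorphism $S_pM\to S_{p^*}M$, the point $p^*$ lies in $W$, $p^{**}=p$, and
$$d(p,x)+d(x,p^*)=\pi\qquad\text{for all }x\in M.$$
\item The set $W$ is closed and $p\mapsto p^*$ preserves distances. If $W$ is nonempty, then $M$ is homeomorphic to $\Sph^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
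Let $p\in W$ and $\ell=d(p,p^*)$. Every geodesic from $p$ minimizes until it reaches $p^*$ at time $\ell$. Hence $d(p,x)+d(x,p^*)=\ell$ for all $x$. Adding the triangle inequalities through $p$ and through $p^*$ gives $2d(x,x')\leq2\ell$ for all $x,x'$, so $\ell=\pi$. The converse in (1) holds because no geodesic minimizes beyond the diameter.

The map $\phi_\pi:S_pM\to S_{p^*}M$ is an embedding between spheres of equal dimension, hence a diffeomorphism. Reversing geodesics now proves (2).

The condition in (1) is closed. For $p,x\in W$, part (2) gives $d(p^*,x^*)=\pi-d(p,x^*)=d(p,x)$. Finally, $\exp_p$ identifies $M$ with a closed ball whose boundary is collapsed to a point.
\end{proof}

A Zoll sphere with prime length $2\pi$ has diameter at most $\pi$, since any two points lie on a closed geodesic. By (A) and Lemma \ref{basic}, a point at distance $\pi$ from another point lies in $W$. In particular, the half-geodesics of a Zoll sphere are contained in $W$.

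Given $v\in S_pM$, extend $v$ to a unit vector field $V$ near $p$ and put $F_T(x)=\exp_x(TV(x))$. The geodesic segments defining $F_T$ all have length $T$. The first variation formula therefore gives
\begin{equation}\label{first}
\langle\phi_Tv,dF_T(Y)\rangle=\langle v,Y\rangle\qquad\text{for all }Y\in T_pM.
\end{equation}
A unit vector $Y\in T_pM$ is a \emph{limit direction} of $W$ at $p\in W$ if there are points $\exp_p(t_jY_j)\in W$ with $t_j\downarrow0$ and $Y_j\to Y$.

\begin{lemma}\label{closing}
Assume $M$ has diameter $\pi$. If the limit directions of $W$ at $p\in W$ span a subspace of dimension at least $n-1$, then $\phi_{2\pi}$ is the identity on $S_pM$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, $\phi_{2\pi}$ restricts to a diffeomorphism $R$ of $S_pM$, and $F_{2\pi}$ fixes the points of $W$ near $p$. Hence $dF_{2\pi}(Y)=Y$ for each limit direction $Y$. By \eqref{first}, $R$ preserves the orthogonal projection to some hyperplane $H\subset T_pM$. Being continuous and injective, $R$ is either the identity or the reflection in $H$.

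Let $U:S_pM\to S_{p^*}M$ be the restriction of $\phi_\pi$. Reversibility of the flow gives $R(v)=-U^{-1}(-U(v))$. Thus $R$ has degree one and is not a reflection.
\end{proof}

The next Lemma is a standard connectedness argument (cf.~\cite[Section 3]{Li}).

\begin{lemma}\label{cross}
If $\phi_{2\pi}$ is the identity and $N\subset M$ is a closed totally geodesic hypersurface, then every geodesic meets $N$.
\end{lemma}

\begin{proof}
The submanifold $SN$ has codimension two in $SM$, so $SM\setminus SN$ is connected. Consider the vectors $v\in SM\setminus SN$ for which $c_v([0,2\pi])$ meets $N$. They form a nonempty relatively closed set. This set is also open, because a geodesic not contained in $N$ can only meet $N$ transversely.
\end{proof}

The proof of the following volume comparison is postponed to the end of the section.

\begin{prop}\label{key}
Assume that $M$ has diameter $\pi$, that $\phi_{2\pi}$ is the identity, and that each geodesic meets $W$. Then $\vol(M)\geq\vol(\Sph^n)$, with equality only if $M$ is isometric to $\Sph^n$.
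\end{prop}

\begin{proof}[Proof of Theorem \ref{one} assuming Proposition \ref{key}]
Every point of a round sphere is a wiedersehen point. For the converse, scale $M$ to have diameter $\pi$. Let $W_0$ be the set of points of $W$ whose limit directions span a subspace of dimension at most $n-2$.

First, $W_0$ is a countable union of Lipschitz images of subsets of $\R^{n-2}$. To see this, work in a coordinate chart. For $p\in W_0$, choose a rational linear map $P:\R^n\to\R^{n-2}$ that is injective on the span of the limit directions at $p$. By compactness of the unit sphere, there is a positive integer $k$ such that
$$|x-p|\leq k\,|P(x-p)|\qquad\text{for all }x\in W\text{ with }|x-p|<1/k.$$
Fix $P$ and $k$, and consider the points $p$ with this property in a ball of diameter less than $1/k$. On this set $P$ has a Lipschitz inverse. Countably many such sets cover $W_0$.

It follows that the vectors whose geodesics meet $W_0$ form a countable union of Lipschitz images of subsets of $\R^{2n-2}$. As $\dim SM=2n-1$, they form a null set. The geodesic of every other vector meets $W\setminus W_0$, so that vector is fixed by $\phi_{2\pi}$ by Lemma \ref{closing}. By continuity, $\phi_{2\pi}$ is the identity.

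Each geodesic minimizes along a segment of length $\pi$, so its prime length is exactly $2\pi$. By Lemma \ref{basic} and (B), $\vol(M)=\vol(\Sph^n)$. Proposition \ref{key} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
The geodesics of a Besse manifold have a common period \cite{Wa}. Scale so that the least one is $2\pi$. For $k\geq2$, the map $\phi_{2\pi/k}$ is a nontrivial diffeomorphism of finite order of the connected manifold $SM$, so its fixed point set is nowhere dense. By Baire's theorem, the vectors $v$ for which $c_v$ has prime length $2\pi$ are dense. By hypothesis, these vectors satisfy
$$\max_{0\leq s\leq2\pi}d(c_v(s),c_v(s+\pi))=\pi.$$
This condition is closed, so it holds for all $v$. Consequently every geodesic has prime length $2\pi$ and contains two points at distance $\pi$. These points lie in $W$, and Theorem \ref{one} applies.
\end{proof}

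\begin{proof}[Proof of Corollary \ref{c1}]
Half-geodesics lie in $W$, so case (1) follows from Theorem \ref{one}. Lemma \ref{cross} reduces case (2) to case (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Scale $M$ to have diameter $\pi$. Let $Z$ be the set of points $x$ for which $\exp_x(\pi S_xM)$ is a single point $x'$. It is the zero set of the analytic function $\Phi$ whose value at $x$ is the Dirichlet energy of the map $S_xM\to M$, $v\mapsto\exp_x(\pi v)$.

The closed set $W\subset Z$ is also open in $Z$. Indeed, if $x\in Z$ is near $W$, then $\ell=d(x,x')$ is near $\pi$. A minimizing geodesic from $x$ to $x'$ passes through $x'$ at times $\ell$ and $\pi$. As $M$ has no short geodesic loops, $\ell=\pi$. In particular, a connected analytic submanifold with a nonempty open subset in $W$ lies entirely in $W$. If $Z=M$, then $W=M$ and Theorem \ref{one} applies, so assume that $\Phi$ is not identically zero.

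The zero set of a nonzero analytic function on a connected manifold is covered by countably many connected analytic hypersurfaces, since in a chart each zero is a regular zero of the function or of one of its partial derivatives. Apply this to $\Phi$, and then to its restrictions to these hypersurfaces. As $W$ has dimension greater than $n-2$, the function $\Phi$ vanishes identically on a connected analytic hypersurface $\Sigma$ that meets $W$. Then $\Sigma\subset W$. Shrink $\Sigma$ to a small disk with unit normal field $\nu$.

The map $x\mapsto x^*$ is analytic on $\Sigma$ and preserves distances, so it is an isometry onto a hypersurface $\Sigma^*$. By Lemma \ref{closing}, $\phi_{2\pi}$ is the identity on the open set of vectors whose geodesics cross $\Sigma$ transversely. By analyticity it is the identity on $SM$. There are two cases. \vskip 5pt

\noindent\textbf{Case 1} \emph{The hypersurface $\Sigma$ is totally geodesic.} Fix $p\in\Sigma$ and let
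$$N=\{c_v(s)\,\vert\,v\in S_p\Sigma,\ 0\leq s\leq\pi\}.$$
The set $N\setminus\{p^*\}$ is a connected analytic hypersurface that agrees with $\Sigma$ near $p$. It is therefore totally geodesic and contained in $W$. Since $c_v(\pi-s)=c_v(-s)^*$ for $v\in S_p\Sigma$ and small $s$, the set $N$ agrees with $\Sigma^*$ near $p^*$. Thus $N$ is a closed totally geodesic hypersurface in $W$. Lemma \ref{cross} and Theorem \ref{one} show that $M$ is round. \vskip 5pt

\noindent\textbf{Case 2} \emph{The second fundamental form $I\!I$ of $\Sigma$ is not identically zero.} By \eqref{first} with $T=\pi$, the map $\phi_\pi$ preserves components tangent to $\Sigma$, when $\Sigma$ is identified with $\Sigma^*$. In particular, $\nu^*=\phi_\pi\nu$ is normal to $\Sigma^*$. Define an analytic diffeomorphism $\sigma$ between neighborhoods of $\Sigma$ and $\Sigma^*$ by
$$\sigma(\exp_x(t\nu))=\exp_{x^*}(t\nu^*).$$
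For $x\in\Sigma$, the map $d\sigma^{-1}\circ\phi_\pi$ is a diffeomorphism of $S_xM$ that preserves tangential components and fixes $\nu$. Hence
\begin{equation}\label{agree}
\phi_\pi=d\sigma\quad\text{on }S_xM\text{ for all }x\in\Sigma.
\end{equation}

The following argument, modeled on boundary determination \cite{LSU}, shows that $\sigma$ is an isometry. In the coordinates $(x,t)$, write $g=dt^2+g_t$ and $\sigma^*g=dt^2+\tilde g_t$, so that $g_0=\tilde g_0$. Seeking a contradiction, assume these analytic metrics differ. Then
$$\tilde g_t-g_t=t^kh+O(t^{k+1})$$
for some $k\geq1$ and some nonzero symmetric tensor $h$ on $\Sigma$. By analyticity, there is a unit vector $v$ tangent to $\Sigma$ with $h(v,v)\neq0$ and $I\!I(v,v)\neq0$. Choose the sign of $\nu$ so that $(t\circ c_v)''(0)<0$.

For small $\delta>0$, let $c$ be the geodesic with initial velocity $\cos\delta\,v+\sin\delta\,\nu$. It remains in $\{t>0\}$ until it returns to $\Sigma$ at a time $\ell$, and $\ell\to0$ as $\delta\to0$. Put $\tilde c(s)=\sigma^{-1}(c(s+\pi))$ for $0\leq s\leq\ell$. By \eqref{agree}, $c$ and $\tilde c$ have the same initial velocity. If one of $c(s)$ and $c(s+\pi)$ lies in $W$, then the other is its image under $*$. Therefore $c$ and $\tilde c$ meet $\Sigma$ at the same times and points. In particular, both curves lie in $\{t>0\}$ for $0<s<\ell$.

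For small $\delta$, the velocities of both curves are close to $v$. On these velocities, for $0<s<\ell$, the form $\sigma^*g-g$ has the sign of $h(v,v)$. If this sign is positive, then $\tilde c$ joins $c(0)$ to $c(\ell)$ with length less than $\ell$. If it is negative, then $\sigma\circ c$ joins $c(\pi)$ to $c(\pi+\ell)$ with length less than $\ell$. Both are impossible once $\ell$ is less than the injectivity radius.

Thus $\sigma$ is an isometry near $\Sigma$. As $M$ is complete, analytic, and simply connected, $\sigma$ extends to an isometry of $M$ \cite[Chapter VI, Section 6]{KN}. The analytic maps $d\sigma$ and $\phi_\pi$ commute with the geodesic flow. By \eqref{agree} they agree on an open subset of $SM$, hence everywhere. Therefore $Z=M$, and $M$ is round.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
The first assertion follows from Theorem \ref{three}, as half-geodesics lie in $W$. If $n=3$, the previous proof shows that $W$ is a compact analytic set, and its dimension is at most one. Such a set has finite length \cite[Section 3.4]{Fe}. The half-geodesics have a common length and meet pairwise in finite sets, so there are finitely many of them.
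\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Scale so that the prime length is $2\pi$, and let $p=\gamma(0)$. Let $\Sph^{n-2}$ be the sphere of unit vectors in $T_pM$ orthogonal to $\gamma$. For $\omega\in\Sph^{n-2}$, let $S_\omega$ be the totally geodesic surface tangent to $\dot\gamma(0)$ and $\omega$. The points of $\gamma$ are wiedersehen points of $M$, and hence of $S_\omega$. By Lemma \ref{cross} and Theorem \ref{one}, $S_\omega$ is a unit $2$-sphere. This settles the case $n=2$, so assume $n\geq3$.

Let $\omega(\theta)$ be the parallel field along $\gamma$ with $\omega(0)=\omega$. It is the unit normal of $\gamma$ in $S_\omega$. Write the points of $\Sph^2$ as $x=(\cos r\cos\theta,\cos r\sin\theta,\sin r)$, and let $y=\sin r$ be the height. Define
$$E:\Sph^2\times\Sph^{n-2}\to M,\qquad E(x,\omega)=\exp_{\gamma(\theta)}(r\,\omega(\theta)).$$
Each $E(\cdot,\omega)$ is an isometry onto $S_\omega$. Away from $x=(\pm1,0,0)$, polar coordinates $(s,\alpha)$ on $\Sph^2$ about $(1,0,0)$ give
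$$E(x,\omega)=\exp_p\big(s\cos\alpha\,\dot\gamma(0)+s\sin\alpha\,\omega\big).$$
The two formulas show that $E$ is smooth. Since $p\in W$, the second shows that $E$ maps each of $\{y>0\}\times\Sph^{n-2}$ and $\{y<0\}\times\Sph^{n-2}$ diffeomorphically onto $M\setminus\gamma$.

Fix $\omega$ and an orthonormal basis $e_1,\dots,e_{n-2}$ of $T_\omega\Sph^{n-2}$. The vector fields $J_i=dE(e_i)$ along $S_\omega$ restrict to Jacobi fields on every geodesic of $S_\omega$. They vanish on $\gamma$, where their derivatives in the $r$-direction are orthonormal and normal to $S_\omega$. As $S_\omega$ is totally geodesic, they are normal to $S_\omega$ everywhere. Therefore
$$E^*g=g_{\Sph^2}+G,\qquad G=(\langle J_i,J_j\rangle).$$
The Taylor expansion of Jacobi fields gives $G=y^2I+O(y^4)$. Hence the matrix function
$$B=G^{-1}-y^{-2}I$$
extends smoothly across the equator of $\Sph^2$.

Let $c$ be a great circle of $\Sph^2$ other than the equator, parametrized so that $y(c(s))=\lambda\sin s$ with $\lambda>0$. Let $A(s)$ be the Jacobi tensor along $E(c(s),\omega)$ with columns $J_i$. Then $A^TA=G$, and $A^TA'$ is symmetric because $A(0)=0$. Put
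$$C(s)=-\lambda^{-2}\cot s\;I+\int_0^sB(c(u))\,du.$$
Off the zeros of $\sin s$, one has $C'=G^{-1}$, and so
$$A^T(2A'C'+AC'')=(A^TAC')'=0.$$
There, $A$ is an isomorphism onto the normal space of $S_\omega$, and $A'$ takes values in that space. It follows that $AC$ solves the Jacobi equation off the zeros of $\sin s$. Since $A(s)/\sin s$ is smooth, $AC$ is smooth and solves the equation on all of $\R$. Normal Jacobi fields are $2\pi$-periodic, because $\phi_{2\pi}$ is the identity. Periodicity of $A$ and $AC$ gives
$$\int_0^{2\pi}B(c(u))\,du=0.$$

By continuity this also holds for the equator. A continuous function on $\Sph^2$ whose integrals over all great circles vanish is odd \cite{Fu}. Thus $B$ is odd, that is,
$$\tfrac12\big(G(x)^{-1}+G(-x)^{-1}\big)=y^{-2}I\qquad(y\neq0).$$
The function $\det^{-1/2}$ is strictly convex on positive definite matrices. Therefore
$$\sqrt{\det G(x)}+\sqrt{\det G(-x)}\geq2|y|^{n-2},$$
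with equality only if $G(x)=y^2I$. Integration over $\Sph^2\times\Sph^{n-2}$ yields $\vol(M)\geq\vol(\Sph^n)$, and equality holds by (B). Conclude that $E^*g=g_{\Sph^2}+y^2g_{\Sph^{n-2}}$. This metric has constant curvature one where $y\neq0$, so $M$ is round.
\end{proof}

It remains to prove the volume comparison. The weight $Q_b$ below, its integration against $b^{-n-1}db$, and the analysis of equality follow \cite[Section 2]{Li}. The Claim takes the place of Li's estimate along chords of a ball.

\begin{proof}[Proof of Proposition \ref{key}]
Fix $p\in W$, and put
$$z=\cos d(p,\cdot),\qquad y=\sin d(p,\cdot).$$
By Lemma \ref{basic}, $z=-\cos d(p^*,\cdot)$. Hence $z$ is smooth on all of $M$, with $|\nabla z|=y$. The same Lemma, applied at a point $x\in W$, gives
\begin{equation}\label{odd}
z(x^*)=-z(x)\qquad\text{for all }x\in W.
\end{equation}
For $v\in SM$ and $0<b<1$, define $\rho(v)=\sqrt{y^2-dz(v)^2}\in[0,y]$ and
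$$Q_b(v)=\begin{cases}
0&\text{if }y\leq b,\\[2pt]
\max\Big\{1,\dfrac{|dz(v)|}{\sqrt{y^2-b^2}}\Big\}&\text{if }y>b.
\end{cases}$$
The quotient in this formula is at most one exactly when $\rho\geq b$, and at least one exactly when $\rho\leq b$. \vskip 5pt

\noindent\textbf{Claim} If $c:[0,\pi]\to M$ is a geodesic segment with $z(c(\pi))=-z(c(0))$, then
$$\int_0^\pi Q_b(\dot c(s))\,ds\geq\pi\qquad\text{for all }b\in(0,1).$$
If equality holds for a dense set of $b$, then $\rho(\dot c)$ is constant. \vskip 5pt

\begin{proof}[Proof of Claim]
Let $m$ be the minimum of $y\circ c$. If $b<m$, then $Q_b\geq1$ along $c$. The inequality follows, and equality forces $\rho\geq b$ along $c$.

Now let $b\geq m$. Put $a=\sqrt{1-b^2}$ and $u=z\circ c$. Define $\psi(t)=(a^2-t^2)^{-1/2}$ for $|t|<a$ and $\psi(t)=0$ otherwise. Since $y^2-b^2=a^2-z^2$,
$$Q_b(\dot c)\geq\psi(u)\,|u'|.$$
The primitive $\Psi(t)=\int_0^t\psi$ is odd, takes values in $[-\frac\pi2,\frac\pi2]$, and equals $\pm\frac\pi2$ when $\pm t\geq a$. As $b\geq m$, there is a time $s_0$ with $|u(s_0)|\geq a$. Splitting the integral at $s_0$ and using $u(\pi)=-u(0)$ gives
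$$\int_0^\pi\psi(u)\,|u'|\,ds\geq\big|\Psi(u(s_0))-\Psi(u(0))\big|+\big|\Psi(u(s_0))+\Psi(u(0))\big|=\pi.$$
Equality in the Claim forces $Q_b(\dot c)=\psi(u)|u'|$ wherever $y>b$, so $\rho\leq b$ there. Elsewhere $\rho\leq y\leq b$. Thus $\rho\leq b$ along all of $c$.

If equality holds for a dense set of $b$, the two cases together give $\rho(\dot c)\equiv m$.
\end{proof}

Parametrize any geodesic $c$ so that $c(0)\in W$. By \eqref{odd}, the Claim applies to both halves $c|_{[0,\pi]}$ and $c|_{[\pi,2\pi]}$. Therefore
\begin{equation}\label{closedineq}
\int_0^{2\pi}Q_b(\dot c)\,ds\geq2\pi.
\end{equation}
Let $\mu$ be the Liouville measure, normalized so that each unit tangent sphere has mass one. As $\mu$ is invariant under the flow, \eqref{closedineq} implies
$$D(b):=\int_{SM}(Q_b-1)\,d\mu\geq0.$$
On $\Sph^n$ the function $D$ vanishes identically. There $u=z\circ c$ is a sinusoid, and $\rho$ equals $m=\min y\circ c$ along $c$. If $b<m$, then $Q_b\equiv1$ along $c$. If $b\geq m$, then $Q_b=\psi(u)|u'|$, and $u$ crosses $(-a,a)$ monotonically twice in each period. In both cases \eqref{closedineq} is an equality.

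To relate $D$ to the volume, average over the fibers of $SM$. At a point with $y>0$, the ratio $w=\rho/y$ is the length of the component of $v$ orthogonal to $\nabla z$. Its distribution on $[0,1]$ is $\kappa\,w^{n-2}(1-w^2)^{-1/2}dw$, for a constant $\kappa=\kappa(n)$. Hence the average of $Q_b-1$ over the fiber is $K(b/y)$, where $K(\tau)=-1$ for $\tau\geq1$ and
$$K(\tau)=\kappa\int_0^\tau w^{n-2}\Big(\frac1{\sqrt{1-\tau^2}}-\frac1{\sqrt{1-w^2}}\Big)dw\qquad\text{for }\tau<1.$$
On $(0,1)$, one has $K\geq0$ and $K'(\tau)=\frac{\kappa}{n-1}\tau^n(1-\tau^2)^{-3/2}$. In particular, $K(\tau)=O(\tau^{n+1})$ near zero. Put
$$\Gamma(T)=n\int_0^TK(\tau)\,\tau^{-n-1}d\tau.$$
For $T<1$, integration by parts gives
$$\Gamma(T)=\frac{\kappa}{T^n}\int_0^T\frac{w^{n-2}}{\sqrt{1-w^2}}\,dw-\frac{\kappa\sqrt{1-T^2}}{(n-1)T}.$$
Thus $\Gamma(1)=1$, and so $\Gamma(T)=T^{-n}$ for $T\geq1$. Moreover, $\Gamma(T)=O(T)$ near zero. The continuous function $\Theta(r)=r^{-n}\Gamma(1/r)$ therefore equals one for $r\leq1$ and is $O(r^{-n-1})$ at infinity.

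For $0<\epsilon<1$ and $0<y\leq1$,
$$n\int_\epsilon^1K(b/y)\,b^{-n-1}db=y^{-n}\big(\Gamma(1/y)-\Gamma(\epsilon/y)\big)=1-\epsilon^{-n}\Theta(y/\epsilon).$$
Since $K\geq-1$, Tonelli's theorem allows this to be integrated over $M$:
$$n\int_\epsilon^1D(b)\,b^{-n-1}db=\vol(M)-\epsilon^{-n}\int_M\Theta(y/\epsilon)\,d\!\vol.$$
The balls of radius $\pi/2$ about $p$ and $p^*$ partition $M$ up to a null set. In normal coordinates on either ball, $y=\sin|x|\geq2|x|/\pi$. After the substitution $x=\epsilon\xi$, dominated convergence gives
$$\lim_{\epsilon\to0}\ \epsilon^{-n}\int_M\Theta(y/\epsilon)\,d\!\vol=2\int_{\R^n}\Theta(|\xi|)\,d\xi.$$
This limit depends only on $n$. As $D\equiv0$ on $\Sph^n$, it equals $\vol(\Sph^n)$. Conclude
$$\vol(M)-\vol(\Sph^n)=n\int_0^1D(b)\,b^{-n-1}db\geq0.$$

If equality holds, then $D$ vanishes on a countable dense subset of $(0,1)$. For almost every geodesic, \eqref{closedineq} is then an equality for all $b$ in this subset. By the Claim, $\rho$ is constant on both halves of such a geodesic, and hence on all of it. By continuity, $\rho^2=1-z^2-dz(v)^2$ is invariant under the geodesic flow. Differentiating along the flow gives
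$$dz(v)\,\big(\Hess z(v,v)+z\big)=0\qquad\text{for all }v\in SM.$$
The vectors with $dz(v)\neq0$ are dense, so $\Hess z=-zg$. By Obata's theorem \cite{Ob}, a closed manifold carrying a nonconstant solution of this equation is isometric to $\Sph^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} I. Adelstein and B. Schmidt. Characterizing round spheres using half-geodesics. \emph{Proc. Natl. Acad. Sci. USA}, 116:14501--14504, 2019. Numbering as in arXiv:1904.12080.

\bibitem{AV} I. Adelstein and F. Vargas Pallete. Besse projective spaces with many diameters. arXiv:2201.03676, 2022.

\bibitem{AMM} L. Ambrozio, I. Miranda, and R. Montezuma. Ambient geometry via min-max widths of embedded circles. arXiv:2607.12979, 2026.

\bibitem{Ba} V. Bangert. Manifolds with geodesic chords of constant length. \emph{Math. Ann.}, 265:273--281, 1983.

\bibitem{besse} A. L. Besse. \emph{Manifolds all of whose geodesics are closed}. Springer, 1978. With Appendix D by M. Berger and Appendix E by J. L. Kazdan.

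\bibitem{Di} J. Dittmer. The Berger conjecture for three dimensional manifolds. arXiv:2610.41006, 2026.

\bibitem{Fe} H. Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem{Fu} P. Funk. \"Uber Fl\"achen mit lauter geschlossenen geod\"atischen Linien. \emph{Math. Ann.}, 74:278--300, 1913.

\bibitem{Gr} L. W. Green. Auf Wiedersehensfl\"achen. \emph{Ann. of Math.}, 78:289--299, 1963.

\bibitem{GG} D. Gromoll and K. Grove. On metrics on $S^2$ all of whose geodesics are closed. \emph{Invent. Math.}, 65:175--177, 1981.

\bibitem{KN} S. Kobayashi and K. Nomizu. \emph{Foundations of differential geometry, Volume I}. Interscience, 1963.

\bibitem{LSU} M. Lassas, V. Sharafutdinov, and G. Uhlmann. Semiglobal boundary rigidity for Riemannian metrics. \emph{Math. Ann.}, 325:767--793, 2003.

\bibitem{Li} R. Li. Berger's volume conjectures. arXiv:2612.35028, 2026.

\bibitem{Ob} M. Obata. Certain conditions for a Riemannian manifold to be isometric with a sphere. \emph{J. Math. Soc. Japan}, 14:333--340, 1962.

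\bibitem{RW} M. Radeschi and B. Wilking. On the Berger conjecture for manifolds all of whose geodesics are closed. \emph{Invent. Math.}, 210:911--962, 2017.

\bibitem{Wa} A. W. Wadsley. Geodesic foliations by circles. \emph{J. Differential Geom.}, 10:541--549, 1975.

\bibitem{We} A. Weinstein. On the volume of manifolds all of whose geodesics are closed. \emph{J. Differential Geom.}, 9:513--517, 1974.

\bibitem{Wi} B. Wilking. Index parity of closed geodesics and rigidity of Hopf fibrations. \emph{Invent. Math.}, 144:281--295, 2001.

\bibitem{Ya} C. T. Yang. Odd-dimensional wiedersehen manifolds are spheres. \emph{J. Differential Geom.}, 15:91--96, 1980.

\end{thebibliography}

\end{document}
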